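# How Many Steps Does Brownian Motion Need? Explicit Cubature on Wiener Space of Every Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubature on Wiener space replaces Brownian motion by finitely many ordinary paths, with positive weights, whose expected signature is correct up to a given degree. Such formulas exist for every degree $m$ and dimension $d$. However, the existence proof is not constructive, and explicit formulas valid in all dimensions stop at degree seven. This paper gives an explicit formula for all $m$ and $d$. Its paths are random walks with $O(d^3m^{12})$ linear pieces, reweighted by a factor between $1/2$ and $3/2$, and they can be sampled in time polynomial in $m$ and $d$. We also show that for $m\ge6$ every piecewise linear formula needs $\Omega(m^{1/2}+d^{1/4})$ pieces. As an application, we obtain a positive scheme for diffusions with regular semigroups whose cost per sample is polylogarithmic in the inverse weak error.

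## 1 Introduction

Many problems in finance, filtering and physics require the expectation of a function of a diffusion. The stochastic Taylor expansion shows that, over a short time, this expectation depends on the noise mainly through its expected signature. Brownian motion may therefore be replaced by any random path of bounded variation with the same expected signature up to degree $m$. The stochastic equation becomes an ordinary one, and the scheme has weak order $(m-1)/2$. This is the method of Kusuoka (2001) and Lyons and Victoir (2004). Its weights are positive, so it produces actual samples and can be iterated without amplifying errors.

The difficulty is to find the paths. Lyons and Victoir proved existence by combining the theorems of Tchakaloff and Chow. Their argument gives no formula. It also realizes general elements of a free nilpotent group by paths, which takes a number of linear pieces exponential in $m$. Two questions have remained open: can one write down a formula of every degree, and can its paths be kept simple?

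This paper answers both questions positively. The starting point is the signature–chaos relation of Horvath et al. (2026), according to which the chaos kernels of a truncated Brownian signature are polynomials. Since polynomials can be interpolated stably, the fine-scale error of a random walk can be cancelled exactly by a small change in the probabilities of its coarse increments.

The paper makes three contributions. First, we construct a formula for every $m$ and $d$, with polynomially many pieces and a polynomial-time sampler. Second, we prove polynomial lower bounds, so the least number of pieces is $(md)^{\Theta(1)}$ for $m\ge6$. Third, we let the degree grow with the accuracy and obtain weak approximation at polylogarithmic cost per sample.

**Related Literature.** One line of work derives formulas algebraically. Lyons and Victoir (2004) treated degrees three and five. Gyurkó and Lyons (2011) reached degree eleven for $d=1$. Shinozaki (2017) gave a scheme of weak order three, and Ferrucci et al. (2024) gave degree seven in every dimension.

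A second line finds the weights numerically and is the closest to ours. Hayakawa and Tanaka (2022) showed that linear programming over sampled piecewise linear paths succeeds once the partition is fine enough, without a bound on how fine it must be. Koepernik et al. (2026) computed formulas of high degree by generating candidate paths and optimizing their weights. Both work with the full system of moment equations, whose size is exponential in $m$. We also reweight random walks, but our weight is given by a formula and is evaluated without forming that system. To our knowledge, no subexponential bound on the number of pieces was previously known.

A third line reaches high order by allowing signed weights, through extrapolation (Oshima et al., 2012), random grids (Alfonsi and Bally, 2021) or polynomial weights from integration by parts (Iguchi and Yamada, 2021). We borrow integration by parts from this line, and the use of well-conditioned extrapolation from Low et al. (2019). For reversible dynamics, Murota et al. (2026) recently obtained product formulas of polylogarithmic length. A diffusion semigroup cannot be run backwards, so positivity is an additional constraint here.

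Horvath et al. (2026) combine polynomial kernels with Jackson's theorem to study regression, and do not consider cubature. We use the same relation in dual form, together with Markov's inequality for polynomials.

Section 2 fixes definitions. Section 3 gives the construction and the main results, Section 4 applies them to diffusions, and Section 5 concludes. Proofs are in the appendices.

**Notation:** For a word $I$ over $\{0,\dots,d\}$, $|I|$ is its length and $\|I\|$ is its length plus its number of zeros. Matrices carry the maximum absolute row-sum norm, and $\mathbf 1$ is the vector of ones. Running times count arithmetic operations on real numbers, with square roots and Gauss–Hermite rules taken as given. Throughout, $m\ge2$ and $d\ge1$.

## 2 Preliminaries

### 2.1 Signature

Let $\mathbb T$ be the algebra of real formal series in noncommuting letters $e_0,\dots,e_d$. In any such algebra, $\mathcal J$ denotes the ideal of series without constant term. We write $x\equiv y$ if $x-y\in\mathcal J^{m+1}$.

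For a path $\omega:[0,1]\to\mathbb R^d$ of bounded variation with $\omega_0=0$, put $\omega^0_t=t$. Its time-augmented signature is
$$S(\omega)=\sum_I S^I(\omega)\,e_{i_1}\cdots e_{i_k},\qquad S^I(\omega)=\int_{0<t_1<\dots<t_k<1}d\omega^{i_1}_{t_1}\cdots d\omega^{i_k}_{t_k}.$$
For Brownian motion $B$ the integrals are in the Stratonovich sense. We use three standard facts.

- The signature of a piecewise linear path is the ordered product of the exponentials of its increments.
- The product $S^IS^{I'}$ is a linear combination of coordinates $S^{I''}$ with $\|I''\|=\|I\|+\|I'\|$.
- The expected Brownian signature is given by Fawcett's formula (see Lyons and Victoir, 2004):
$$\mathbb E\,S(B)=e^L,\qquad L:=e_0+\tfrac12\sum_{i=1}^de_i^2 .$$

### 2.2 Cubature

**Definition 1.** A *cubature formula of degree $m$* is a finitely supported probability measure $\mu$ on such paths with $\mathbb E_\mu S^I=\mathbb E\,S^I(B)$ whenever $\|I\|\le m$. Let $M^*(m,d)$ be the least $M$ for which there is a formula whose paths all have at most $M$ linear pieces. The breakpoints may depend on the path.

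Our construction satisfies the stronger condition $\mathbb E_\mu S\equiv e^L$, which covers all words with $|I|\le m$.

## 3 Cubature of Every Degree

### 3.1 A Motivating Example: Inserting Letters

Gaussian integration by parts gives, for a deterministic function $\psi$,
$$\mathbb E\Big[S(B)\int_0^1\psi(t)\,dB^i_t\Big]=\int_0^1\psi(t)\,e^{tL}e_i\,e^{(1-t)L}\,dt .$$
Up to level $m$, the kernel $e^{tL}e_ie^{(1-t)L}$ is a polynomial in $t$. Higher chaos kernels are likewise polynomials in the gaps between their time arguments. This is the signature–chaos relation.

By interpolation, a weight that depends only on coarse increments can therefore insert any word at any instant, at a price polynomial in $m$ per letter. Now consider a random walk with time step $h$. The error of one step consists of words of size $h^2$ or less, with a further factor $\sqrt h$ or $h$ for each further letter. When $h$ is polynomially small, all these errors can be cancelled by a weight that stays close to one.

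### 3.2 The Construction

Set
$$p=100m^2,\quad n=400m^5,\quad r=102400\,d^2m^2n,\quad N=nr,\quad \tau=1/n,\quad h=1/N .$$

*The base walk.* Divide $[0,1]$ into $n$ blocks, each block into $r$ sweeps, and each sweep into $d$ equal pieces. Index the pieces by $(b,k,i)$.

Let $\eta_{b,k,i}$ be independent with the $m$-point Gauss–Hermite law. This law has the standard Gaussian moments up to order $2m-1$. Its atoms lie in $[-2\sqrt m,2\sqrt m]$, because they are the eigenvalues of a tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{m-1}$.

Fix an orthogonal $r\times r$ matrix $\mathsf O$ with first column $r^{-1/2}\mathbf 1$, and put
$$\xi_{b,\cdot,i}=\mathsf O\,\eta_{b,\cdot,i},\qquad \zeta^i_b=\eta_{b,1,i}=r^{-1/2}\sum_k\xi_{b,k,i}.$$
On piece $(b,k,i)$, coordinate $i$ of the path $\omega$ changes linearly by $\sqrt h\,\xi_{b,k,i}$, and the other spatial coordinates stay fixed. Let $\mu_0$ be the law of $\omega$.

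*Effective letters.* For a standard Gaussian vector $\xi\in\mathbb R^d$, define
$$X=\prod_{i=1}^d\exp\Big(\frac hd e_0+\sqrt h\,\xi_ie_i\Big),\qquad Q=\mathbb EX,\qquad D_i=h^{-1/2}\,\mathbb E[\xi_iX],$$
$$f_0=h^{-1}\log Q,\qquad f_i=\frac1r\sum_{k=0}^{r-1}Q^kD_iQ^{-k-1}\quad(1\le i\le d).\tag{1}$$
Then $f_j-e_j\in\mathcal J^2$ for $0\le j\le d$. Let $\mathbb A$ be the algebra of formal series in new letters $a_0,\dots,a_d$. The substitution $\Phi:\mathbb A\to\mathbb T$, $a_j\mapsto f_j$, is thus an isomorphism that preserves every power of $\mathcal J$. Put
$$A=\Phi^{-1}(L),\qquad \Theta=e^{\tau A}e^{-\tau a_0}-1 .$$
The series $\Theta$ is the correction needed on one block.

*Interpolation.* Choose real vectors $c,c',\gamma$ of least $\ell^1$ norm such that, for all polynomials $P$ of degree at most $m$,
$$P(0)=\sum_{u=1}^pc_uP(u),\qquad P'(0)=\sum_{u=1}^pc'_uP(u),\qquad P(n)=\sum_{s=0}^{n-mp}\gamma_sP(s).\tag{2}$$

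*The weight.* Define matrices indexed by $\{0,\dots,n\}$ whose only nonzero entries are $\mathsf T_{b-1,b}=1$ and $(\mathsf Z_i)_{b-1,b}=\zeta^i_b/\sqrt\tau$, for $1\le b\le n$. Put
$$\mathsf K_0=n\sum_{u=1}^pc'_u\mathsf T^u,\qquad \mathsf K_i=\sum_{u=1}^pc_u\,\mathsf Z_i\mathsf T^{u-1}\quad(1\le i\le d).\tag{3}$$
Treat $\mathsf T$ as a further free letter. Let $F_s(a,\mathsf T)$ be the part of $((1+\Theta)\mathsf T)^s$ consisting of words with at most $m$ letters from $a_0,\dots,a_d$. Finally, set
$$W=\sum_{s=0}^{n-mp}\gamma_s\,\big(F_s(\mathsf K,\mathsf T)\,\mathbf 1\big)_0,\qquad d\mu=W\,d\mu_0 .\tag{4}$$

### 3.3 The Number of Pieces

**Theorem 1.** *For all $m\ge2$ and $d\ge1$, the following hold.*

*(i) We have $\frac12\le W\le\frac32$ and $\mathbb E_\mu S\equiv e^L$. Hence $\mu$ is a cubature formula of degree $m$ whose paths have $Nd=O(d^3m^{12})$ linear pieces on a uniform grid.*

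*(ii) The weight $W$ can be evaluated in time polynomial in $m$ and $d$, and $\mu$ can be sampled in expected polynomial time.*

*(iii) A formula supported on at most $(d+1)^{m+1}$ of these paths can be computed deterministically in time $(md)^{O(m)}$.*

The next result shows that polynomial growth in both parameters is necessary.

**Theorem 2.** *We have $M^*(m,d)>\sqrt{m/6}$. If $m\ge6$, then also $M^*(m,d)\ge c_0d^{1/4}$ for an absolute constant $c_0>0$.*

In particular, from degree six onwards no fixed number of pieces works in every dimension.

***Remark.*** The proof of Theorem 1 applies without change to sweeps $X=e^{he_0}\prod_ie^{\sqrt h\,\xi_ie_i}$. This gives splitting methods of every weak order with positive weights, in which one vector field acts at a time and the drift only runs forwards. The order-two barrier of Sheng (1989) does not apply, because the increments are dependent under $\mu$.

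## 4 Weak Approximation via Cubature

Consider the equation
$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\circ dB^i_t$$
with smooth vector fields on a compact manifold, or on Euclidean space with bounded derivatives of all orders. Let $P_t$ be its semigroup, and write $V_I=V_{i_1}\cdots V_{i_k}$. Fix $T\ge1$ and a smooth function $\varphi$ that is bounded together with all its derivatives.

**Assumption 1.** There are $R\ge1$ and $\sigma\ge0$ such that $\|V_IP_t\varphi\|_\infty\le(Rk^\sigma)^k$ for all $t\le T$ and all words of length $k\ge1$.

The scheme takes $\nu$ steps of length $\Delta=T/\nu$. In each step it draws an independent path $\omega$ from $\mu$ and solves the ordinary equation driven by $(\Delta t,\sqrt\Delta\,\omega_t)_{0\le t\le1}$. Let $\widehat Y_T$ be the result.

**Theorem 3.** *Under Assumption 1, for every $\varepsilon\in(0,1)$ one can choose $m$ and $\nu$, depending only on $T,R,\sigma,d,\varepsilon$, so that $|\mathbb E\varphi(\widehat Y_T)-\mathbb E\varphi(Y_T)|\le\varepsilon$ and the driving path has*
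$$O_\sigma\Big(TR^2d^7\log^{25+2\sigma}(2TRd/\varepsilon)\Big)$$
*linear pieces.*

**Example 1.** Let $H_0,\dots,H_d$ be Hermitian matrices, and take $V_j(U)=-\mathrm iH_jU$ on the unitary group, with $Y_0$ the identity. For a density matrix $\varrho$, the mean $\mathbb E[Y_t\varrho Y_t^*]$ solves the Lindblad equation
$$\dot\varrho=-\mathrm i[H_0,\varrho]-\tfrac12\sum_{j=1}^d[H_j,[H_j,\varrho]] .$$
Take $\varphi(U)=\operatorname{tr}(CU\varrho U^*)$ with $C$ Hermitian of operator norm at most one. The semigroup preserves this class of functions, and $V_j$ replaces $C$ by $\mathrm i[H_j,C]$. Assumption 1 therefore holds with $\sigma=0$ and $R=\max\{1,2\max_j\|H_j\|_{\mathrm{op}}\}$, also after adding a reference system. So the evolution is approximated to diamond-norm error $\varepsilon$ by a random product of polylogarithmically many unitaries, with no ancillas and no signed weights.

## 5 Conclusion

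Cubature formulas on Wiener space can be written down for every degree and dimension, and the least number of linear pieces is polynomial in both.

The results have three limitations. First, the exponents in Theorems 1 and 2 do not match. Second, the constants are far too large for practical use, and we report no numerical experiments. Third, we simplify the paths but do not reduce their number below the classical Tchakaloff bound. Finding the least number of paths remains open.

## Appendix A: Theoretical Details for Section 3

Put $\kappa=n/25$ and $\Lambda=4\sqrt{mn}$. The choice of parameters gives
$$\tau\kappa=\tfrac1{25},\qquad 1\le\kappa\le\Lambda^2,\qquad hd^2\Lambda^4=\tfrac1{400}.\tag{A.1}$$
For $x=\sum_wx_ww\in\mathbb A$, define
$$\|x\|=\sum_w|x_w|\,\kappa^{j(w)}\Lambda^{|w|-j(w)},$$
where $j(w)$ counts the letters $a_0$ in $w$. This norm is submultiplicative.

### A.1 Technical Lemmas

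**Lemma A.1.** *The vectors in (2) exist and satisfy $\|c\|_1\le2$, $\|c'\|_1\le1/25$ and $\|\gamma\|_1\le2$. Consequently $\|\mathsf T\|\le1$, $\|\mathsf K_0\|\le\kappa$ and $\|\mathsf K_i\|\le\Lambda$ for $i\ge1$.*

***Proof.*** Markov's inequality states that $\sup|P'|\le(2m^2/\ell)\sup|P|$ on an interval of length $\ell$, for $P$ of degree at most $m$.

On $[0,p]$ this factor is $1/50$, and every point is within distance $1$ of $\{1,\dots,p\}$. Hence $\sup_{[0,p]}|P|\le2\max_u|P(u)|$, and so $|P'(0)|\le\frac1{25}\max_u|P(u)|$.

On $[0,n]$, every point is within distance $mp$ of $\{0,\dots,n-mp\}$, and $(2m^2/n)mp=1/2$. Hence $|P(n)|\le2\max_s|P(s)|$.

The Hahn–Banach theorem extends these three functionals to all vectors of values with the same norms. This gives $c$, $c'$ and $\gamma$. The matrix bounds follow from (3) and $\|\mathsf Z_i\|\le2\sqrt{mn}$. ∎

The next lemma shows that the correction is small, even when each letter is charged the price in Lemma A.1.

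**Lemma A.2.** *We have $\|A-a_0\|\le1/10$ and $\|\Theta\|\le\tau/5$.*

***Proof.*** Substitute $e_0=L-\frac12\sum_ie_i^2$ in (1). This defines series $R_0,\dots,R_d$, with no constant or linear terms, such that
$$f_0=L+R_0(L,e_1,\dots,e_d),\qquad f_i=e_i+R_i(L,e_1,\dots,e_d).$$
Applying $\Phi^{-1}$ shows that $(A,\Phi^{-1}e_1,\dots,\Phi^{-1}e_d)$ is a fixed point of
$$(x_j)_j\mapsto\big(a_j-R_j(x_0,\dots,x_d)\big)_j .\tag{A.2}$$
Start the iteration at $x_j=a_j$. Since the $R_j$ begin at level two, the $k$-th iterate agrees with this fixed point modulo $\mathcal J^{k+2}$.

We claim that for $x_j\in\mathcal J$ with $\|x_0\|\le2\kappa$ and $\|x_i\|\le2\Lambda$ $(i\ge1)$,
$$\|R_0(x)\|\le\tfrac1{10},\qquad\|R_i(x)\|\le\Lambda .\tag{A.3}$$
Evaluate $Q$, $D_i$ and $f_j$ at $e_i=x_i$ and $e_0=x_0-\frac12\sum_ix_i^2$. Then $\|e_0\|\le4d\Lambda^2$. Put $\delta=hd\Lambda^2$, so that $\delta\le1/400$.

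All Gaussian moments are nonnegative. The expansion of $Q$ in powers of $h$ is therefore majorized termwise by that of
$$\prod_{i=1}^d\mathbb E\exp\big(4\delta/d+2\sqrt h\,\Lambda\xi_i\big)=e^{6\delta}.$$
Its first two terms are $1$ and $hx_0$. Thus
$$\|Q-1\|\le e^{6\delta}-1\le6.2\,\delta,\qquad\|Q-1-hx_0\|\le e^{6\delta}-1-6\delta\le19\delta^2 .$$
The logarithmic series gives $\|\log Q-(Q-1)\|\le21\delta^2$. By (A.1),
$$\|R_0(x)\|=\|f_0-x_0\|\le40\delta^2/h=\tfrac1{10}.$$

In the same way, the expansion of $D_i$ starts with $x_i$ and is majorized by $2\Lambda e^{6\delta}$. For $|k|\le r$ we have $Q^k=e^{khf_0}$, where $\|khf_0\|\le3\tau\kappa=3/25$. Hence
$$\|R_i(x)\|=\|f_i-x_i\|\le2\Lambda\big(e^{6\delta+6/25}-1\big)\le\Lambda .$$
This proves (A.3).

By induction, every iterate of (A.2) satisfies the hypotheses of the claim and has $\|x_0-a_0\|\le1/10$. The iterates converge coefficientwise, so Fatou's lemma gives $\|A-a_0\|\le1/10$. Finally,
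$$\|\Theta\|\le\|e^{\tau A}-e^{\tau a_0}\|\,e^{\tau\kappa}\le\tfrac\tau{10}\,e^{\tau/10+2\tau\kappa}\le\tfrac\tau5 .\qquad∎$$

The last lemma is a form of a familiar fact: when total time is fixed, words ending in the time letter are redundant. Let $\partial$ be the continuous derivation of $\mathbb T$ with $\partial e_0=1$ and $\partial e_i=0$ for $i\ge1$. Let $\mathcal I$ be the subspace $\mathbb Aa_0+\mathcal J^{m+1}$ of $\mathbb A$.

**Lemma A.3.** *If $x\in\mathbb T$ satisfies $\partial x=x$ and $\Phi^{-1}x\in\mathcal I$, then $x\equiv0$.*

***Proof.*** If $v\in\mathcal J$ and $\partial v=t$ is a scalar, then $\partial e^v=te^v$. Hence $\partial X=hX$, $\partial Q=hQ$ and $\partial D_i=hD_i$. By (1), $\partial f_0=1$ and $\partial f_i=0$ for $i\ge1$. So $\partial'=\Phi^{-1}\partial\Phi$ is the derivation with $\partial'a_0=1$ and $\partial'a_i=0$. It lowers word length by exactly one.

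Put $y=(\Phi^{-1}x)e^{-a_0}$. Then $\partial'y=0$ and $y\in\mathcal I$. For $k\le m$, the component $y_k$ of length $k$ therefore lies in $\mathbb Aa_0$ and satisfies $\partial'y_k=0$.

Suppose $y_k\ne0$. Write $y_k=za_0^j$ with $j\ge1$ maximal, so that $z\notin\mathbb Aa_0$. Then
$$0=\partial'y_k=(\partial'z)a_0^j+jza_0^{j-1}.$$
This gives $jz=-(\partial'z)a_0$, a contradiction. Hence $y\equiv0$, and so $x\equiv0$. ∎

### A.2 Proof of Theorem 1

***Proof.*** There are five steps. The first bounds the weight, the next three identify the expected signature, and the last treats running time.

**Step 1: positivity.** The only word of $F_s$ with no letter $a_j$ is $\mathsf T^s$. Its contribution to (4) is $\sum_s\gamma_s=1$, by (2). Lemmas A.1 and A.2 bound the other words:
$$|W-1|\le\|\gamma\|_1\big((1+\|\Theta\|)^n-1\big)\le2(e^{1/5}-1)<\tfrac12 .$$

**Step 2: monomial weights.** Let $v$ be a word of length $\ell\le n$ in the symbols $\mathsf T,\mathsf Z_1,\dots,\mathsf Z_d$. Then $(v\mathbf 1)_0$ is a product with one factor for each $b\le\ell$. The factor is $\zeta^i_b/\sqrt\tau$ if the $b$-th symbol is $\mathsf Z_i$, and it is $1$ otherwise.

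Up to level $m$, the coordinates of $(v\mathbf 1)_0\,S$ have degree at most $m+1\le2m-1$ in each variable $\eta_{b,k,i}$. We may therefore compute their means as if these variables were Gaussian. The $\xi_{b,k,i}$ are then independent standard Gaussians. The signature $S_b$ of block $b$ satisfies
$$\mathbb ES_b=Q^r=e^{\tau f_0},\qquad \mathbb E\Big[\frac{\zeta^i_b}{\sqrt\tau}S_b\Big]=\frac1r\sum_{k=0}^{r-1}Q^kD_iQ^{r-1-k}=f_i\,e^{\tau f_0}.$$

Put $G=e^{\tau a_0}$. Let $\pi$ be the homomorphism on polynomials in the symbols with $\pi(\mathsf T)=G$ and $\pi(\mathsf Z_i)=a_iG$. Independence of the blocks gives
$$\Phi^{-1}\mathbb E_{\mu_0}[(v\mathbf 1)_0\,S]\equiv\pi(v)\,G^{n-\ell}.$$
Since $G^{n-\ell}\in1+\mathbb Aa_0$, we obtain
$$\Phi^{-1}\mathbb E_{\mu_0}[(v\mathbf 1)_0\,S]-\pi(v)\in\mathcal I .\tag{A.4}$$

**Step 3: interpolation.** Up to level $m$, $G^u$ is a polynomial in $u$ of degree at most $m$. View (3) as polynomials in the symbols. Then (2) gives
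$$\pi(\mathsf K_0)=n\sum_uc'_uG^u\equiv a_0,\qquad\pi(\mathsf K_i)=a_i\sum_uc_uG^u\equiv a_i .$$
The words omitted from $F_s$ have more than $m$ letters $a_j$. Therefore
$$\pi\big(F_s(\mathsf K,\mathsf T)\big)\equiv F_s(a,G)\equiv\big((1+\Theta)G\big)^s=e^{s\tau A}.$$
Up to level $m$, the right side is a polynomial in $s$ of degree at most $m$. The last identity in (2) gives $\sum_s\gamma_se^{s\tau A}\equiv e^A$.

Every word in the symbols that occurs in $F_s(\mathsf K,\mathsf T)$ has length at most $s+mp\le n$. So (A.4) applies to each of them, and
$$\Phi^{-1}\mathbb E_{\mu_0}[WS]-e^A\in\mathcal I .$$

**Step 4: exactness.** Put $x=\mathbb E_{\mu_0}[WS]-e^L$. Since $\Phi(e^A)=e^L$, Step 3 says that $\Phi^{-1}x\in\mathcal I$.

Each path has total time one, so $\partial S=S$. Also $\partial e^L=e^L$. Hence $\partial x=x$, and Lemma A.3 gives $\mathbb E_{\mu_0}[WS]\equiv e^L$. At level zero this says that $\mu$ has mass one. Part (i) follows.

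**Step 5: computation.** The vectors in (2) solve linear programs of polynomial size with integer data.

To evaluate $W$, work with $(n+1)\times(n+1)$ matrices over $\mathbb R[z]/(z^{m+1})$ and substitute $z\mathsf K_j$ for $a_j$. Then $m$ iterations of (A.2) give the value of $A$. Each iteration evaluates (1) at matrices divisible by $z$, so all power series terminate.

Both $Q$ and $D_i$ are products of $d$ one-dimensional Gaussian expectations. Their integrands have degree at most $m+1$, so the Gauss–Hermite rule computes them exactly. Next compute $\Theta$ and the powers $((1+\Theta)\mathsf T)^s$. Summing the coefficients of $z^0,\dots,z^m$ gives $F_s(\mathsf K,\mathsf T)$. All of this takes polynomially many operations.

To sample $\mu$, draw a path from $\mu_0$ and accept it with probability $2W/3$. The expected number of trials is $3/2$. This proves (ii).

For (iii), note that $WS^I$ is a polynomial of total degree at most $2m$ in the $Nd$ variables $\eta$ when $|I|\le m$. We use recombination, as in Litterer and Lyons (2012). Introduce the variables one at a time. After each one, prune the support by Carathéodory's theorem, preserving all moments of total degree at most $2m$.

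The pruned support has at most $\binom{Nd+2m}{2m}=(md)^{O(m)}$ points, and pruning takes time polynomial in this number. The final points lie in the support of $\mu_0$, where $W$ is positive. Multiply their weights by $W$ and prune once more, preserving the means of the $S^I$ with $|I|\le m$. There are at most $(d+1)^{m+1}$ such words. ∎

### A.3 Proof of Theorem 2

***Proof.*** Take a formula of degree $m$ whose paths have at most $M$ pieces. Say that a functional has *weight* at most $k$ if it is a linear combination of coordinates $S^I$ with $\|I\|\le k$.

**Step 1: dependence on the degree.** Put $\psi_j(t)=t^{j+1}(1-t)$ and $\beta_j=\int_0^1\psi_j'\,d\omega^1$. The functional $\beta_j$ has weight at most $2j+3$.

Suppose $\omega^1$ has interior breakpoints $t_l$, at which its slope drops by $v_l$. Then
$$\beta_j=\sum_lv_l\,t_l(1-t_l)\,t_l^j ,$$
with at most $M-1$ terms. Hence the Hankel determinant $D=\det(\beta_{j+k})_{0\le j,k<M}$ vanishes on every path of the formula.

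For Brownian motion, $(\beta_0,\dots,\beta_{2M-2})$ is a nondegenerate Gaussian vector, because the $\psi'_j$ are linearly independent. So $\mathbb ED^2>0$. The functional $D^2$ has weight at most $4M^2+2M$. It follows that $m<4M^2+2M\le6M^2$.

**Step 2: dependence on the dimension.** The functional
$$F(\omega)=\int_0^1\Big(\frac{|\omega_t|^2}d-t\Big)^2dt$$
has weight at most six, and $\mathbb EF(B)=2/(3d)$.

Consider a linear piece with length $\ell$, midpoint $t_0$ and velocity $v$. On it,
$$|\omega_{t_0+s}|^2/d-(t_0+s)=\alpha_0+\alpha_1s+\alpha_2s^2,$$
where
$$t_0+\alpha_0=|\omega_{t_0}|^2/d,\qquad1+\alpha_1=2\langle\omega_{t_0},v\rangle/d,\qquad\alpha_2=|v|^2/d .$$
The Cauchy–Schwarz inequality gives $(1+\alpha_1)^2\le4\alpha_2(t_0+\alpha_0)$. So at least one of $|\alpha_0|\ge1$, $|\alpha_1|\ge1/2$ and $\alpha_2\ge1/32$ holds.

All norms on quadratic polynomials are equivalent. After rescaling, this piece therefore contributes to $F$ at least
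$$c_1\ell\,(\alpha_0^2+\alpha_1^2\ell^2+\alpha_2^2\ell^4)\ge c_2\ell^5,$$
with absolute constants $c_1,c_2>0$. The lengths sum to one, so convexity gives $F\ge c_2M^{-4}$ on every path of the formula. If $m\ge6$, taking means yields $c_2M^{-4}\le2/(3d)$. ∎

## Appendix B: Theoretical Details for Section 4

### B.1 Proof of Theorem 3

***Proof.*** We bound the error of one step and then sum over the steps.

**Step 1: one step.** Put $\rho=R(2m+2)^\sigma$ and
$$\nu=\lceil144\,Td^2\rho^2mN\rceil .$$
Fix $g=P_t\varphi$ with $t\le T$. By Assumption 1, $\|V_Ig\|_\infty\le\rho^{|I|}$ for $1\le|I|\le2m+2$.

Since $\mathsf O$ is orthogonal,
$$\|\xi_{b,\cdot,i}\|_1\le\sqrt r\,\|\eta_{b,\cdot,i}\|_2\le2r\sqrt m .$$
So the spatial $\ell^1$ length of $\omega$ is at most $2d\sqrt{mN}$. The rescaled, time-augmented path has length at most $3d\sqrt{\Delta mN}\le1/(4\rho)$.

Let $\widehat P$ be the one-step operator of the scheme. Let $\Gamma$ be the differential operator obtained by truncating $e^{\Delta L}$ at level $m$ and replacing each $e_j$ by $V_j$. Taylor expansion along the ordinary equation, together with Theorem 1(i), gives
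$$\|\widehat Pg-\Gamma g\|_\infty\le4^{-m-1}.$$

Now put $\mathcal L=V_0+\frac12\sum_iV_i^2$. Dynkin's formula expands $P_\Delta g$ as $\sum_{k\le m}\Delta^k\mathcal L^kg/k!$, with a remainder at most $\Delta^{m+1}\|\mathcal L^{m+1}g\|_\infty$.

The series $L^k$ has coefficient sum at most $(2d)^k$, and its words have length at most $2k$. Words longer than $m$ thus occur only for $k>m/2$. Since $2d\Delta\rho^2\le1/16$,
$$\|P_\Delta g-\Gamma g\|_\infty\le\sum_{k>m/2}16^{-k}\le\tfrac12\,4^{-m}.$$
Hence $\|(\widehat P-P_\Delta)g\|_\infty\le4^{-m}$.

**Step 2: summation.** Because $\mu$ is a probability measure, $\widehat P$ is a contraction in the supremum norm. Therefore
$$\|\widehat P^\nu\varphi-P_T\varphi\|_\infty\le\sum_{j=0}^{\nu-1}\|(\widehat P-P_\Delta)P_{j\Delta}\varphi\|_\infty\le\nu\,4^{-m}.$$
Here $\nu=O_\sigma(TR^2d^4m^{13+2\sigma})$. The error is thus at most $\varepsilon$ for some $m=O_\sigma(\log(2TRd/\varepsilon))$. The total number of pieces is $\nu Nd=O_\sigma(TR^2d^7m^{25+2\sigma})$. ∎
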